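# Optimal exponential bounds for minimum contrast estimators

Claude

*Autonomous unpublished manuscript*

**Abstract:** Golubev and Spokoiny bounded the exponential moments of the maximum of a contrast process, normalized by its rate function, under one pointwise and one local moment condition. We determine the best bound that these two conditions allow. It is given by an explicit majorizing measure functional, and it holds for every metric parameter set and every order of the exponential moment. A lower bound matches it up to a universal rescaling of the metric and a universal additive constant. The rate function enters both bounds with the factor one. We solve the same extremal problem for the deviation probabilities that govern concentration and confidence sets. Applications include an integral test for smooth contrasts, the exact order of the bound for a quadratic rate function, and a description of what happens at the critical order $\rho=1$.

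## 1. Introduction

A minimum contrast estimator maximizes a random field $L(\theta)$, for instance a quasi log-likelihood, over a parameter set $\Theta$. Its target maximizes the expected field:

$$\widetilde\theta=\operatorname*{argmax}_{\theta\in\Theta}L(\theta),\qquad \theta_0=\operatorname*{argmax}_{\theta\in\Theta}\mathbb E L(\theta).$$

The model may be misspecified and $\Theta$ may be unbounded. Write $L(\theta,\theta_0)=L(\theta)-L(\theta_0)$. For a scaling factor $\mu(\theta)>0$, define the *rate function* and the normalized field by

$$\mathfrak M(\theta)=-\log\mathbb E\exp\{\mu(\theta)L(\theta,\theta_0)\},\qquad X(\theta)=\mu(\theta)L(\theta,\theta_0)+\mathfrak M(\theta).$$

Then $\mathbb Ee^{X(\theta)}=1$ for each $\theta$. Golubev and Spokoiny (2009), cited below as GS, studied how much of this identity survives maximization in $\theta$. They considered

$$\mathfrak Q(\rho,s)=\mathbb E\sup_{\theta\in\Theta}\exp\big\{\rho\,[\mu(\theta)L(\theta,\theta_0)+s\mathfrak M(\theta)]\big\}.$$

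Suppose the centered increments have exponential moments, with constants $\nu_0,\bar\lambda$, on balls $\mathcal B(\theta,\epsilon)$. Their main result, Theorem 2.3, gives

$$\log\mathfrak Q(\rho,s)\le\frac{2\nu_0^2\epsilon^2\rho^2}{1-\rho}+(1-\rho)\overline{\mathbb Q}+\log\nu_1+\log\int_\Theta\frac{e^{-\rho(1-s)\mathfrak M_\epsilon(\theta)}}{\pi(\mathcal B(\theta,\epsilon))}\,\pi(d\theta).\tag{1.1}$$

Here $\rho,s<1$ and $\rho\epsilon/(1-\rho)\le\bar\lambda$. The constant $\overline{\mathbb Q}$ is a uniform bound on a local entropy, $\nu_1$ bounds the ratio of the $\pi$-masses of neighboring balls, and $\mathfrak M_\epsilon$ is the local infimum of $\mathfrak M$.

Spokoiny (2009) extended (1.1) to general penalties. Related deviation bounds were obtained by Ostrovsky and Rogover (2009), Spokoiny (2012), and Belomestny and Spokoiny (2013).

For centered fields, the worst case under an increment condition is studied through majorizing measures; see Fernique (1975), Talagrand (1990) and Bednorz (2006). Xu (2026) and Hu and Simchi-Levi (2026) proved envelopes of this type that hold simultaneously at all points. These envelopes do not use the identity $\mathbb Ee^{X(\theta)}=1$. They multiply the whole deviation by an unspecified constant, so they do not retain the exponent given by the rate function.

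For a log-likelihood with $\mu=1$, the value $\log\mathfrak Q(1,1)$ is the minimax regret of universal coding. Opper and Haussler (1999) and Cesa-Bianchi and Lugosi (2001) bounded it by a log-covering number plus a local entropy integral. Mourtada (2023) showed that, for Gaussian shift models, an expression of this kind gives the regret up to a multiplicative constant. Our functional is a pointwise and penalized relative of theirs.

### 1.1. An example for a linear Gaussian model

In suitable coordinates, the linear Gaussian model of dimension $p$ has

$$\mu=\tfrac12,\qquad \mu L(\theta,\theta_0)=\langle\theta,\varepsilon\rangle-\|\theta\|^2,\qquad \mathfrak M(\theta)=\|\theta\|^2/2,$$

with $\varepsilon$ standard normal. Explicit maximization gives

$$\mathfrak Q(\rho,s)=\Big(\frac{2-s}{2-s-\rho}\Big)^{p/2}.$$

This is finite at $\rho=1$ for $s<1$, whereas (1.1) gives the order $[(1-\rho)(1-s)]^{-p/2}$. Which part of this gap is a loss in the proof?

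Consider all contrasts with this rate function and with sub-Gaussian increments for the Euclidean metric. We show in Section 4.1 that, for $0<\rho\le1$ and $0\le s<1$, the largest value of $\mathfrak Q(\rho,s)^{1/\rho}$ is

$$\Big[\frac1{1-s}\Big(\log\frac e{1-s}+\frac1{2-s-\rho}\Big)\Big]^{p/2}\tag{1.2}$$

up to a factor $C^{\pm p}$. Thus the singularity at $\rho=1$ can be removed, but the Gaussian value is not the worst case.

### 1.2. Main result

We introduce a functional $\Gamma_M$ of the metric, the rate function, $\rho$ and $s$. The index $M$ rescales the metric. We prove, for all $\rho>0$ and all real $s$,

$$\Gamma_{1/250}-4\;\le\;\sup\,\rho^{-1}\log\mathfrak Q(\rho,s)\;\le\;\Gamma_{3000}+10.\tag{1.3}$$

The supremum runs over all contrasts with the given rate function that satisfy the two moment conditions of GS. No entropy bound, regularity of a measure, finite dimension, or restriction on $\rho$ is assumed. To our knowledge, both inequalities are new.

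The optimality in (1.3) concerns the class of contrasts, and a particular model may do better. The extremal contrasts have finitely many outcomes. We do not claim that they are sums of many i.i.d. terms, or that the prescribed $\mu(\theta)$ maximizes their rate function. The numerical constants are not optimized.

Section 2 states the general bounds, their statistical corollaries, and their form for smooth contrasts. Section 3 treats i.i.d. data and Section 4 gives two examples. Section 5 contains the remaining proofs. Throughout, $C,C_1,\dots$ are universal constants.

## 2. Risk bound for the minimum contrast

Let $\Theta$ be a subset of a metric space $(T,d)$. One may take $T=\Theta$, and $d$ may take the value $+\infty$. Let $\mathcal B(\theta,r)$ be the closed ball in $T$, and put $D(\theta)=d(\theta,\theta_0)$. We assume separability: each supremum below agrees almost surely with a supremum over a countable subset.

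### 2.1. Preliminaries. The case of a discrete parameter set

Put $\zeta(\theta)=X(\theta)-\mathbb EX(\theta)$ and fix $g\in(0,\infty]$. We use two conditions.

**(EG)** *For each $\theta$, the variable $L(\theta,\theta_0)$ is integrable and $\mathfrak M(\theta)$ is finite.*

**(EL)** *If $0<d(\theta,\theta')<\infty$ and $|\lambda|\le g$, then*

$$\log\mathbb E\exp\Big\{\lambda\,\frac{\zeta(\theta)-\zeta(\theta')}{d(\theta,\theta')}\Big\}\le\frac{\lambda^2}2.$$

GS impose the second condition only on pairs lying in a common $\epsilon$-ball of a metric $\mathfrak S$. Their version is (EL) with $g=2\nu_0\bar\lambda$ and with $d$ equal to $\nu_0$ times the infimum of the $\mathfrak S$-lengths of chains of such pairs. Indeed, Hölder's inequality carries the bound along a chain, and $d=\nu_0\mathfrak S$ on the pairs themselves.

Fix functions $\mu>0$ and $\mathfrak M\ge0$ with $\mathfrak M(\theta_0)=0$. Let $\mathcal C$ be the class of all contrasts, on any probability space, that satisfy (EG) and (EL) with these data. Our lower bounds assume $g\ge1$. A contrast satisfying (EL) with $(d,g)$ and $g<1$ also satisfies it with $(d/g,1)$.

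We allow an arbitrary penalty $a:\Theta\to\mathbb R$ and write

$$\mathfrak Q_a(\rho)=\mathbb E\sup_{\theta\in\Theta}\exp\{\rho[X(\theta)-a(\theta)]\}.$$

The choice $a=(1-s)\mathfrak M$ gives $\mathfrak Q(\rho,s)$. For finite $\Theta$ and $\rho\le1$, the union bound of GS and Jensen's inequality give

$$\rho^{-1}\log\mathfrak Q_a(\rho)\le\log\sum_\theta e^{-a(\theta)}=\inf_\pi\max_\theta\Big\{\log\frac1{\pi(\{\theta\})}-a(\theta)\Big\},\tag{2.1}$$

where $\pi$ ranges over probability measures. In the general bound, the point $\theta$ is replaced by a ball, and a term is added for the fluctuations inside that ball.

### 2.2. The general exponential bound

Let $\phi(y)=\sqrt y+y/g$. For a Borel probability measure $\pi$ on $T$, a constant $M>0$ and a level $x\ge0$, define

$$\ell(\theta,r)=\log\frac e{\pi(\mathcal B(\theta,r))},\qquad F(\theta,r,x)=\int_0^r\phi\big(x+\ell(\theta,w)\big)\,dw,$$

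$$G_M(\theta,x)=\inf_{0\le r<\infty}\big\{\ell(\theta,r)+MF(\theta,r,x)\big\},$$

$$H_M(\theta,x)=\min\big\{x+G_M(\theta,x),\;MF(\theta,D(\theta),x)\big\}.$$

The second entry of the minimum is, up to constants, the envelope of Hu and Simchi-Levi (2026). In the first entry, the level $x$ and the code length $\ell$ have coefficient exactly one.

For $A\subseteq\Theta$ and $b:A\to\mathbb R$, put

$$\Lambda_M(x,A,b)=\sup_{S\subseteq A}\,\inf_\pi\,\max_{\theta\in S}\big\{H_M(\theta,x)-b(\theta)\big\},$$

$$\Gamma_M(\rho,a)=\sup_{S\subseteq\Theta}\,\inf_\pi\,\max_{\theta\in S}\,\sup_{x\ge0}\big\{H_M(\theta,x)-x/\rho-a(\theta)\big\}.$$

Here $S$ ranges over finite nonempty sets. Any single measure $\pi$ bounds both quantities from above. From now on,

$$K=3000,\qquad k=1/250.$$

**Theorem 2.1.** *Let $x\ge0$. Every contrast in $\mathcal C$ satisfies*

$$\mathbb P\Big(\sup_A(X-b)>\Lambda_K(x,A,b)+2\Big)\le e^{-x}.$$

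*If $g\ge1$ and $z<\Lambda_k(x,A,b)-4$, then some contrast in $\mathcal C$ satisfies*

$$\mathbb P\Big(\sup_A(X-b)>z\Big)\ge e^{-x}/2.$$

**Theorem 2.2.** *For every $\rho>0$ and every penalty $a$,*

$$\sup_{\mathcal C}\rho^{-1}\log\mathfrak Q_a(\rho)\le\Gamma_K(\rho,a)+10.$$

*If $g\ge1$, then also*

$$\sup_{\mathcal C}\rho^{-1}\log\mathfrak Q_a(\rho)\ge\Gamma_k(\rho,a)-4.$$

**Remark 2.1.** The function $H_M$ for the metric $d$ equals $H_1$ for the metric $Md$. Consider any bound that is valid on the whole class with $g\ge1$, such as (1.1), and evaluate it for the metric $(K/k)d$. It is then at least as large as the upper bound of Theorem 2.2 for $d$, apart from the additive constant $14$.

### 2.3. Some corollaries

Consider the confidence sets $\mathcal E(\mathfrak z)=\{\theta:L(\widetilde\theta)-L(\theta)\le\mathfrak z\}$.

**Corollary 2.3.** *For every contrast in $\mathcal C$ and all $\rho>0$, $x\ge0$:*

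1. $\rho^{-1}\log\mathbb E\exp\{\rho s\mathfrak M(\widetilde\theta)\}\le\Gamma_K(\rho,(1-s)\mathfrak M)+10$.
2. *If $\Lambda_K(x,A,\mathfrak M)<-2$, then $\mathbb P(\widetilde\theta\in A)\le e^{-x}$.*
3. *If $\Lambda_K(x,\Theta,\mathfrak M+\mu\mathfrak z)\le-2$, then $\mathbb P(\theta_0\notin\mathcal E(\mathfrak z))\le e^{-x}$.*

*Conversely, if $g\ge1$ and $\Lambda_k(x,\Theta,\mathfrak M+\mu\mathfrak z)>4$, then $\mathbb P(\theta_0\notin\mathcal E(\mathfrak z))\ge e^{-x}/2$ for some contrast in $\mathcal C$.*

*Proof.* The first two claims follow from $L(\widetilde\theta,\theta_0)\ge0$. For the others, the event $\{\theta_0\notin\mathcal E(\mathfrak z)\}$ equals $\{\sup(X-\mathfrak M-\mu\mathfrak z)>0\}$. Reading $L(\widetilde\theta)$ as $\sup L$ covers the case where the maximum is not attained. ∎

The next result shows that, for finite $g$, the union bound (2.1) cannot be improved at $\rho=1$ far from $\theta_0$.

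**Corollary 2.4.** *If $1\le g<\infty$, then*

$$\sup_{\mathcal C}\mathfrak Q_a(1)\ge e^{-4}\sum_{\theta:\,D(\theta)\ge500g}e^{-a(\theta)}.$$

*In particular, the supremum is infinite if there are uncountably many such points.*

*Proof.* At these points $kF(\theta,D(\theta),x)\ge2x$. For every $r>0$ we have $G_k(\theta,x)\ge\min\{\ell(\theta,r),kr\phi(x)\}$. Letting $x\to\infty$ and then $r\to0$ gives $\sup_x\{H_k(\theta,x)-x\}\ge\ell(\theta,0)$. Now apply Theorem 2.2 and the identity in (2.1). ∎

### 2.4. Exponential bounds for smooth contrasts

In finite dimension the functionals can be bounded by integrals. We need only a lower bound on volumes.

**(EV)** *There are $p\ge1$ and a Borel measure $m$ on $T$ such that $m(\mathcal B(\theta,r))\ge(r/\sqrt p)^p$ for all $\theta\in\Theta$ and $0<r\le\sqrt p$.*

For example, let $\Theta\subseteq T=\mathbb R^p$ be convex and let $V$ be positive definite. Suppose $\zeta$ is smooth and

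$$\log\mathbb E\exp\{\lambda\gamma^\top\nabla\zeta(\theta)/\|V^{1/2}\gamma\|\}\le\lambda^2/2$$

for all $\theta$, all $\gamma\ne0$ and $|\lambda|\le g$. Jensen's inequality along segments gives (EL) with $d(\theta,\theta')=\|V^{1/2}(\theta-\theta')\|$. Inscribing a cube in a ball gives (EV) with $m(d\theta)=\sqrt{\det V}\,d\theta$.

For functions $b\ge0$ and $y\ge p$ on $A$, define

$$J(A,b,y)=\int_T\sup\Big\{\Big(\frac{\phi(y(\theta))}{\sqrt p}\Big)^pe^{-b(\theta)}:\ \theta\in A,\ d(\theta,u)<\frac p{\phi(y(\theta))}\Big\}\,m(du).$$

An empty supremum is zero. The integrand is lower semicontinuous, and the radii are at most $\sqrt p$.

**Theorem 2.5.** *Assume (EG), (EL) and (EV).*

(i) *For $b\ge0$,*

$$\mathbb P\big(\exists\theta\in A:X(\theta)\ge b(\theta)\big)\le C^pJ(A,b,b+p).$$

*In particular, $\mathbb P(\widetilde\theta\in A)\le C^pJ(A,\mathfrak M,\mathfrak M+p)$.*

(ii) *Let $a\ge0$, $0<\rho<1$ and $\bar x=p/(1-\rho)$. If $z\ge0$ satisfies $J(\Theta,a,a+z+p+\bar x)\le e^z$, then*

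$$\mathfrak Q_a(\rho)^{1/\rho}\le C^pe^z.$$

*If $g=\infty$, this also holds for $0<\rho\le1$ with $\bar x(\theta)=\min\{p/(1-\rho),D^2(\theta)\}$.*

**Corollary 2.6.** *Under the same conditions, let $a\ge0$. Then $\mathfrak Q_a(\rho)<\infty$ for all $\rho<1$, provided*

$$\int_T\sup_{\theta:\,d(\theta,u)<1}(1+a(\theta))^pe^{-a(\theta)}\,m(du)<\infty.$$

*Proof.* For large $z$, the radii in (ii) are below one, and $J=O(z^p)$. ∎

For example, on $\mathbb R^p$ the corollary covers a penalty equal to $p\log\|\theta\|+\beta\log\log\|\theta\|$ for large $\|\theta\|$, when $\beta>p+1$. For this penalty, the integral in (1.1) with Lebesgue measure diverges for every $\rho<1$.

## 3. Quasi MLE for i.i.d. data

Let $L(\theta)=\sum_{i=1}^nf(Y_i,\theta)$, where the $Y_i$ are i.i.d. and $\Theta\subseteq\mathbb R^p$. Then $\mathfrak M=n\mathfrak m$, where $\mathfrak m$ is the rate function of one observation. Let $\zeta_1$ be the centered field of one observation. Suppose that, for a positive definite matrix $v$,

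$$\log\mathbb E\exp\Big\{\lambda\frac{\zeta_1(\theta)-\zeta_1(\theta')}{\|v^{1/2}(\theta-\theta')\|}\Big\}\le\frac{\lambda^2}2,\qquad|\lambda|\le g_1.\tag{3.1}$$

By independence, (EL) holds with $d(\theta,\theta')=\sqrt n\|v^{1/2}(\theta-\theta')\|$ and $g=g_1\sqrt n$. Condition (EV) holds as in Section 2.4, with $V=nv$.

The next result allows a rate function that is quadratic near $\theta_0$ and only logarithmic at infinity.

**Theorem 3.1.** *Assume (EG) and (3.1). Suppose that, for some $\beta>0$ and $\mathfrak a\in(0,1]$,*

$$\mathfrak m(\theta)\ge\beta\log\big(1+\mathfrak a^2\|v^{1/2}(\theta-\theta_0)\|^2/\beta\big),\qquad\theta\in\Theta.$$

*If $n\beta\ge p$, then for all $r\ge p$*

$$\mathbb P\big(n\mathfrak m(\widetilde\theta)\ge r\big)\le\Big(\frac{C\sqrt r\,\phi(r)}{\mathfrak a\,p}\Big)^p\exp\Big\{-r\Big(1-\frac p{2n\beta}\Big)\Big\}.$$

The exponent differs from the pointwise Chernoff exponent $r$ only by a term that accounts for the volume growth of the level sets of $\mathfrak m$.

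## 4. Examples

### 4.1. A quadratic rate function

The functional can be evaluated from both sides in the setting of Section 1.1.

**Theorem 4.1.** *Let $\Theta=T=\mathbb R^p$ with the Euclidean metric, $\theta_0=0$, $g=\infty$ and $\mathfrak M(\theta)=\|\theta\|^2/2$. For $0<\rho\le1$ and $0\le s<1$, the ratio of $\sup_{\mathcal C}\mathfrak Q(\rho,s)^{1/\rho}$ to (1.2) lies in $[C^{-p},C^p]$.*

At $\rho=1$ the worst case is of order $(1-s)^{-p}$, which is the square of the Gaussian order.

### 4.2. Failure at $\rho=1$ for an i.i.d. sample

For finite $g$, the bound can fail at $\rho=1$ for a single i.i.d. model on a compact set.

Let $\Theta=[0,1]$ and $\mu=1$. Let $Y=(\eta,\tau)$ have independent components, with $\tau$ uniform on $[1/2,1]$ and $\mathbb P(\eta=j)=ce^{-j}/j$ for $j\ge1$. Put

$$f(Y,\theta)=\eta\,(1-2|\theta-\tau|)_+-\beta\theta.$$

The variable $\eta$ has an exponential moment, so (3.1) holds for some $v$ and $g_1$. Integrating over $\tau$ gives

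$$\mathbb E\exp\{\eta(1-2|\theta-\tau|)_+\}\le1+2c\sum_jj^{-2}<\infty.$$

For $\theta\le1/4$, the logarithm of the left side is at most $4\theta\log\mathbb Ee^{\eta/2}$. Hence, for large $\beta$, the target is $\theta_0=0$ and $\mathfrak m(\theta)\ge\theta$.

Corollary 2.6 shows that $\mathfrak Q(\rho,s)<\infty$ for $\rho<1$ and $s\le1$. However, $L(\tau_1,0)\ge\eta_1-n\beta$ and $\mathbb Ee^{\eta_1}=\infty$. Therefore $\mathfrak Q(1,s)=\infty$ for every $n$ and every $s\ge0$.

## 5. Proofs

The function $\phi$ is increasing and concave, and $\phi(0)=0$. Hence it is subadditive, $y/\phi(y)$ is nondecreasing, and $\phi(cy)\le c\phi(y)$ for $c\ge1$. Also $\ell\ge1$, and $F$ is concave in $r$. We use these facts without comment.

### 5.1. Proof of the upper bound in Theorem 2.1

It suffices to bound maxima over a finite set $S$, which we enlarge to contain $\theta_0$. Given $\pi$, let $\pi'$ be its image under a nearest point map $T\to S$, and put $\bar\pi=(\pi'+\delta_{\theta_0})/2$.

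For $t\in S$, this map sends $\mathcal B(t,r)$ into $\mathcal B(t,2r)$. So the functionals of $\bar\pi$ satisfy $\bar\ell(t,2r)\le\ell(t,r)+\log2\le2\ell(t,r)$ and $\bar F(t,2r,x)\le4F(t,r,x)$. Consequently,

$$\bar H_M(t,x)\le H_{4M}(t,x)+\log2.\tag{5.1}$$

Here and in Section 5.2 we drop the bar. Thus $T=\Theta=S$ is finite and $\pi(\theta_0)\ge1/2$. We may assume that $\pi$ charges every point, because $H_M(t,\cdot)=\infty$ when $\pi(t)=0$. We write $\pi_B$ for $\pi$ conditioned on $B$, and $\pi_Bh$ for the mean of a function $h$ under it.

Put $\Psi(t)=\log\mathbb Ee^{\zeta(t)}\ge0$. Then $X=\zeta-\Psi\le\zeta$. Define

$$U(u,v)=\phi^{-1}\Big(\frac{|\zeta(u)-\zeta(v)|}{2d(u,v)}\Big),\qquad W=\log\sum_{u,v}\pi(u)\pi(v)e^{U(u,v)}\ge0,$$

with $U(u,v)=0$ if $d(u,v)\in\{0,\infty\}$. Chernoff's bound with $\lambda=\min\{2\sqrt y,g\}$ gives $\mathbb P(U(u,v)>y)\le2e^{-2y}$. Hence $\mathbb Ee^W\le3$.

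The first lemma is the classical chaining argument of Garsia, Rodemich and Rumsey (1970) and Fernique (1975).

**Lemma 5.1.** *For all $t\in S$ and $r<\infty$,*

$$|\zeta(t)-\pi_{\mathcal B(t,r)}\zeta|\le24F(t,r,W),\qquad X(t)\le32F(t,D(t),W).$$

*Proof.* If all distances between $B$ and $B'$ are at most $\delta$, two applications of Jensen's inequality give

$$|\pi_B\zeta-\pi_{B'}\zeta|\le2\delta\,\phi\Big(W+\log\frac1{\pi(B)\pi(B')}\Big).$$

Apply this to the balls about $t$ with radii $r_j=2^{-j}r$ and $r_{j+1}$. The right side is at most

$$12r_{j+1}\phi\big(W+\ell(t,r_{j+1})\big)\le24\int_{r_{j+2}}^{r_{j+1}}\phi(W+\ell(t,w))\,dw.$$

The balls eventually reduce to $\{t\}$, so summation proves the first claim.

For the second, we may assume $D(t)<\infty$. Take $B=\mathcal B(t,D(t))$ and $B'=\{\theta_0\}$. Both have mass at least $1/2$, and $\zeta(\theta_0)=0$. Hence

$$|\pi_B\zeta|\le4D(t)\phi(W+2)\le8F(t,D(t),W).$$

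Combine this with the first claim. ∎

The next lemma is the main step. It is a version of the method of mixtures. Condition (EL) does not control the oscillation of $\Psi$, so we truncate the field before normalizing it.

**Lemma 5.2.** *For each $x\ge0$ there are random variables $Z_u\ge0$, $u\in S$, with $\mathbb EZ_u\le1$, such that on $\{W\le x\}$, for all $t\in S$ and $r<\infty$,*

$$X(t)\le\log\sum_{u\in\mathcal B(t,r)}\pi(u)Z_u+\ell(t,r)+68F(t,r,x).$$

*Proof.* We may assume that $\Omega_x=\{W\le x\}$ has positive probability. Put

$$\widetilde\Psi(u)=\log\mathbb E\big[e^{\zeta(u)}\mathbf 1_{\Omega_x}\big],\qquad Z_u=e^{\zeta(u)-\widetilde\Psi(u)}\mathbf 1_{\Omega_x}.$$

Fix $t$ and $r$. Write $F=F(t,r,x)$ and $y=x+2\ell(t,r)+8F$. Let $r'\le r$ be the smallest radius with $x+2\ell(t,r')\le y$, and let $B=\mathcal B(t,r')$. For $w<r'$ we have $y<2(x+\ell(t,w))$. Therefore

$$r'\phi(y)\le2F,\qquad\ell(t,r')\le\ell(t,r)+4F.$$

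For $u,v\in B$,

$$|\zeta(u)-\zeta(v)|\le4r'\phi(U(u,v))\le8F\big(1+U(u,v)/y\big).$$

On $\Omega_x$, the mean of $e^U$ under $\pi_B\otimes\pi_B$ is at most $e^x/\pi(B)^2\le e^y$. Since $8F/y\le1$, Jensen's inequality gives

$$\pi_Be^{\zeta-\pi_B\zeta}\le\sum_{u,v}\pi_B(u)\pi_B(v)e^{\zeta(u)-\zeta(v)}\le e^{8F}(e^y)^{8F/y}=e^{16F}.$$

Lemma 5.1 now yields $\pi_Be^\zeta\le e^{\zeta(t)+40F}$ on $\Omega_x$. Take expectations over $\Omega_x$ and apply Jensen's inequality again:

$$\pi_B\widetilde\Psi\le\log\pi_Be^{\widetilde\Psi}\le\Psi(t)+40F.$$

Thus, on $\Omega_x$,

$$X(t)=\zeta(t)-\Psi(t)\le\pi_B(\zeta-\widetilde\Psi)+64F\le\log\sum_{u\in B}\pi(u)Z_u+\ell(t,r')+64F.$$

The bound on $\ell(t,r')$ completes the proof. ∎

Apply Lemma 5.2 at level $x+2$, and put $Z=\sum_u\pi(u)Z_u$. Outside an event of probability $3e^{-x-2}+e^{-x-1}\le e^{-x}$, we have $W\le x+2$ and $\log Z\le x+1$. Also $F(t,r,x+2)\le3F(t,r,x)$.

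The two lemmas then give $X(t)\le H_{204}(t,x)+1$ for all $t\in S$. By (5.1), this proves the upper bound. ∎

### 5.2. Proof of the upper bound in Theorem 2.2

By (5.1), and after adding a constant to $a$, it suffices to prove that

$$H_{672}(t,x)\le a(t)+x/\rho\quad\text{for all }t\in S,\ x\ge0\tag{5.2}$$

implies $\rho^{-1}\log\mathfrak Q_a(\rho)\le2\log100$. Indeed, $4\cdot672\le K$ and $2\log100+\log2\le10$.

At $\theta_0$ we have $X=0\le a$. Divide the other points into the shells $2^{i-1}<D(t)\le2^i$, $i\in\mathbb Z$, and the shell $D(t)=\infty$. On shell $i$, put

$$\xi_t=\sup\{y\ge0:y\le32\cdot2^i\phi(y)\}\in(0,\infty].$$

On the last shell, put $\xi_t=\infty$.

If $x\ge\xi_t$, Lemma 5.5(i) and (5.2) give

$$32F(t,D(t),x)\le a(t)+x/\rho.\tag{5.3}$$

So, by Lemma 5.1,

$$e^{\rho[X(t)-a(t)]}\le e^W\quad\text{if }W>\xi_t.\tag{5.4}$$

If $x\le\xi_t$, then $x\le64F(t,D(t),x)$. Since $\ell(t,D(t))\le2$, comparison with both entries in the definition of $H$ gives

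$$x+G_M(t,x)\le H_{M+64}(t,x)+2.\tag{5.5}$$

**Lemma 5.3.** *Let $x_0\in(0,\infty]$ be such that all $x_t=\min\{x_0,\xi_t\}$ are finite. There is a random variable $Z$ with $\mathbb EZ\le4$ such that, for every $t\ne\theta_0$,*

$$X(t)\le\log Z+G_{68}(t,x_t)\quad\text{on }\{W\le x_t\}.$$

*Proof.* The level $x_t$ is constant on each shell. Let $Z_u^{(i)}$ be the variables of Lemma 5.2 at the level of shell $i$. Put $N_i=\{u:2^{i-2}<D(u)\le2^{i+1}\}$ and $N_\infty=\{u:D(u)=\infty\}$. Summing over the nonempty shells, define

$$Z=1+\sum_i\sum_{u\in N_i}\pi(u)Z_u^{(i)}.$$

Each point lies in at most three sets $N_i$, so $\mathbb EZ\le4$.

Let $t$ lie in shell $i$. If $r\le D(t)/2$, then $\mathcal B(t,r)\subseteq N_i$, and Lemma 5.2 applies. If $r>D(t)/2$, Lemma 5.1 gives $X(t)\le64F(t,r,x_t)$. In both cases $X(t)\le\log Z+\ell(t,r)+68F(t,r,x_t)$. ∎

**The case $1/2\le\rho<1$.** Put $\varkappa=(1-\rho)/\rho$, and consider the events

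$$E_0=\{W\le1/\varkappa\},\qquad E_j=\{2^{j-1}/\varkappa<W\le2^j/\varkappa\},\quad j\ge1.$$

Let $Z^{[j]}$ be given by Lemma 5.3 with $x_0=2^j/\varkappa$. By (5.5) and (5.2),

$$G_{68}(t,x_t)\le G_{272}(t,x_t/4)\le a(t)+2+\varkappa x_t/4\le a(t)+2+2^{j-2}.$$

On $E_j$, either (5.4) or Lemma 5.3 applies to each $t\neq\theta_0$. Hence

$$\mathfrak Q_a(\rho)\le\mathbb Ee^W+\sum_{j\ge0}e^{\rho(2+2^{j-2})}\,\mathbb E\big[(Z^{[j]})^\rho\mathbf 1_{E_j}\big].$$

By Hölder's inequality, the last expectation is at most $4^\rho\mathbb P(E_j)^{1-\rho}$. For $j\ge1$, this is at most $4e^{-\rho2^{j-1}}$. Therefore

$$\mathfrak Q_a(\rho)\le3+4e^{9/4}+4e^2\sum_{j\ge1}e^{-2^{j-3}}\le100.$$

**The case $\rho=1$.** Condition (5.2) then holds for every $\rho<1$. Let $\rho\uparrow1$ and use Fatou's lemma.

**The case $\rho<1/2$.** Lemma 5.5(ii) and (5.2) at $x=0$ give $H_{336}(t,x)\le a(t)+2x$. The first case used (5.2) only for $H_{336}$, so $\mathfrak Q_a(1/2)\le100$. Finally, $\rho^{-1}\log\mathfrak Q_a(\rho)$ is nondecreasing in $\rho$.

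**The case $\rho>1$.** Every $\xi_t$ is finite, since otherwise (5.5) would contradict (5.2) for large $x$. Use Lemma 5.3 with $x_0=\infty$. On $\{W\le\xi_t\}$, we have the two bounds

$$X(t)-a(t)\le\xi_t/\rho,\qquad X(t)-a(t)\le\log Z+2+\xi_t/\rho-\xi_t.$$

The first follows from Lemma 5.1 and (5.3). The second follows from Lemma 5.3, (5.5) and (5.2).

Adding them with weights $\rho-1$ and $1$ gives $\rho[X(t)-a(t)]\le\log Z+2$. Together with (5.4), this yields $\mathfrak Q_a(\rho)\le3+4e^2\le100$. ∎

### 5.3. Proof of the lower bounds

Let $g\ge1$ and let $S\subseteq\Theta$ be finite. For a probability vector $\nu$ on $S$, let $\pi=\pi_\nu$ be the average of $\nu$ and the uniform distribution on $S$. All functionals in this subsection refer to $\pi_\nu$.

We use random cone-shaped functions, in the spirit of the necessity proofs of Talagrand (1990). Their heights are chosen so that the normalization $\mathbb Ee^X=1$ costs only a constant on average.

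**Lemma 5.4.** *Given $x_\tau\ge0$, $\tau\in S$, there are a contrast in $\mathcal C$, disjoint events $E_\tau$, and numbers $\psi(\tau)$ such that*

$$\mathbb P(E_\tau)=\nu(\tau)e^{-x_\tau},\qquad\sum_\tau\nu(\tau)e^{\psi(\tau)}\le13,$$

$$X(\tau)=H_k(\tau,x_\tau)-\psi(\tau)\quad\text{on }E_\tau.$$

*Proof.* Take disjoint events with the stated probabilities. Put $f_\tau(r)=2kF(\tau,2r,x_\tau)$. For $\theta\in\Theta$, define

$$Y(\theta)=\big[H_k(\tau,x_\tau)-f_\tau(d(\theta,\tau))\big]_+\quad\text{on }E_\tau,$$

and $Y(\theta)=0$ outside these events. We have $Y(\theta_0)=0$, because $H_k(\tau,x_\tau)\le kF(\tau,D(\tau),x_\tau)$. Set

$$\psi(\theta)=\log\mathbb Ee^{Y(\theta)},\qquad X=Y-\psi,\qquad L=(X-\mathfrak M)/\mu.$$

This contrast satisfies (EG) with rate function $\mathfrak M$, and $\zeta=Y-\mathbb EY$. By Jensen's inequality, $\theta_0$ maximizes $\mathbb EL$.

*Increments.* Let $0<d(\theta,\theta')<\infty$ and $\Delta=(Y(\theta)-Y(\theta'))/d(\theta,\theta')$. Consider the event $E_\tau$, and suppose by symmetry that $r=d(\theta,\tau)\le d(\theta',\tau)$. If $r=\infty$, then $\Delta=0$. Otherwise, the concavity of $f_\tau$ and the inclusion $\mathcal B(\theta,r)\subseteq\mathcal B(\tau,2r)$ give

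$$|\Delta|\le4k\phi\big(x_\tau+\ell(\tau,2r)\big)\le4k\phi\big(x_\tau+\ell(\theta,d(\theta,\tau))\big).$$

Thus $|\Delta|\le4k\phi(\eta)$, where

$$\eta=x_\tau+\max\{\ell(\theta,d(\theta,\tau)),\ \ell(\theta',d(\theta',\tau))\}\quad\text{on }E_\tau,$$

and $\eta=0$ elsewhere. Since $\nu\le2\pi$, Lemma 5.6 gives $\mathbb Ee^{\eta/2}\le1+8\sqrt e\le15$. Lemma 5.7 now proves (EL).

*Normalization.* Fix $\tau$ and write $G=G_k(\tau,x_\tau)$. For $\theta\in S$, let $r=d(\theta,\tau)$ and $l=\ell(\tau,r)$. The definition of $G$ gives

$$f_\tau(r)\ge2kF(\tau,r,x_\tau)\ge2(G-l)_+.$$

This also holds for $r=\infty$. Since $H_k(\tau,x_\tau)\le x_\tau+G$, Lemma 5.6 yields

$$\sum_\theta\pi(\theta)\,e^{H_k(\tau,x_\tau)-x_\tau-f_\tau(d(\theta,\tau))}\le\int_1^\infty e^{G-2(G-l)_+}e^{1-l}\,dl\le e\int_{\mathbb R}e^{-|G-l|}\,dl=2e.$$

Averaging over $\tau$ with weights $\nu(\tau)$ gives $\sum_\theta\pi(\theta)e^{\psi(\theta)}\le1+2e$. Hence $\sum_\theta\nu(\theta)e^{\psi(\theta)}\le2+4e\le13$. ∎

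It remains to choose $\nu$. We use an equalizing measure, a familiar device in the duality theory of majorizing measures; compare Borst et al. (2021).

Let $R$ be the largest finite distance in $S\cup\{\theta_0\}$. The infimum defining $G_k(\tau,x)$ can be restricted to $r\le R$. If all log-masses of $\pi$ change by at most $\epsilon$, then $H_k(\tau,x)$ changes by at most $\epsilon+kR\phi(\epsilon)$. Therefore $H_k(\tau,x)$ is continuous in $\nu$, uniformly in $x$.

*Theorem 2.2.* Let $\gamma<\Gamma_k(\rho,a)$. Choose $S$ for which the infimum over $\pi$ in the definition of $\Gamma_k$ exceeds $\gamma$. The functions

$$\Phi_\tau(\nu)=\min\Big\{\gamma,\ \sup_{x\ge0}\big[H_k(\tau,x)-x/\rho-a(\tau)\big]\Big\}$$

are continuous, and $\max_\tau\Phi_\tau(\nu)=\gamma$ for every $\nu$. By Lemma 5.8, some $\nu$ has $\Phi_\tau(\nu)=\gamma$ throughout its support.

For these $\tau$, choose $x_\tau$ with $H_k(\tau,x_\tau)-x_\tau/\rho-a(\tau)\ge\gamma-1$. For the other $\tau$, put $x_\tau=0$. Lemma 5.4 and Jensen's inequality give

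$$\mathfrak Q_a(\rho)\ge e^{\rho(\gamma-1)}\sum_\tau\nu(\tau)e^{-\rho\psi(\tau)}\ge e^{\rho(\gamma-1)}13^{-\rho}\ge e^{\rho(\gamma-4)}.$$

*Theorem 2.1.* The same argument gives a finite set $S\subseteq A$ and a vector $\nu$ such that $H_k(\tau,x)-b(\tau)\ge z+4$ on the support of $\nu$. Apply Lemma 5.4 with $x_\tau=x$.

By Markov's inequality, the points with $\psi(\tau)\le\log26<4$ have $\nu$-mass at least $1/2$. For each of them in the support, $X(\tau)-b(\tau)>z$ on $E_\tau$. ∎

### 5.4. Proof of Theorem 2.5

Write $J=J(A,b,y)$, which we may assume finite, and put $r_\theta=p/\phi(y(\theta))$. Let $\pi$ have $m$-density equal to the integrand of $J$, divided by $J$. By (EV),

$$\ell(\theta,w)\le1+\log J+b(\theta)+p\log(r_\theta/w),\qquad0<w\le r_\theta.\tag{5.6}$$

(i) Take $y=b+p$ and $x=-\log J-1-(K+3)p$. If $x<0$, the claim is trivial. Otherwise, use (5.6), Jensen's inequality and $\int_0^1\log(1/w)\,dw=1$ to get

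$$F(\theta,r_\theta,x)\le r_\theta\,\phi(b(\theta)+p)=p.$$

Thus $H_K(\theta,x)\le b(\theta)-3$ on $A$, and Theorem 2.1 applies.

(ii) Take $b=a$ and $y=a+z+p+\bar x$. Since $H_K(\theta_0,x)=0$, we consider $\theta\ne\theta_0$. Given $x$, put $\lambda=\max\{1,x/\bar x\}$ and $r=r_\theta/\lambda$. As above,

$$F(\theta,r,x)\le r\,\phi(x+1+z+a+p\log\lambda+p)\le r\,\phi(2\lambda y)\le2p.$$

Consequently,

$$H_K(\theta,x)-x\le a(\theta)+z+(2K+1)p+p\log\lambda.\tag{5.7}$$

If $\bar x=p/(1-\rho)$, then $p\log\lambda\le(1-\rho)x\le x/\rho-x$.

Otherwise $g=\infty$ and $\bar x=D^2(\theta)$. Put $\xi=K^2D^2(\theta)$. For $x\le\xi$, we have $\lambda\le K^2$ in (5.7). For $x>\xi$, Lemma 5.5(i) gives

$$H_K(\theta,x)\le H_K(\theta,\xi)+KD(\theta)(\sqrt x-\sqrt\xi)\le H_K(\theta,\xi)+x-\xi.$$

In all cases $\Gamma_K(\rho,a)\le z+Cp$, and Theorem 2.2 applies. ∎

### 5.5. Proofs of Theorems 3.1 and 4.1

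*Theorem 3.1.* For $j\ge1$, put $R=r+j$ and $A_j=\{R-1\le\mathfrak M<R\}$. On $A_j$,

$$D^2(\theta)\le n\beta\mathfrak a^{-2}\big(e^{R/(n\beta)}-1\big)\le\mathfrak a^{-2}Re^{R/(n\beta)}.$$

So the $\sqrt p$-neighborhood of $A_j$ lies in a ball of radius $2\mathfrak a^{-1}\sqrt R\,e^{R/(2n\beta)}$. A ball of radius $w$ has $m$-measure at most $(Cw/\sqrt p)^p$. Theorem 2.5(i) gives

$$\mathbb P(\widetilde\theta\in A_j)\le\Big(\frac{C\sqrt R\,\phi(R)}{\mathfrak a\,p}\Big)^pe^{-R(1-p/(2n\beta))}.$$

Now $\sqrt R\,\phi(R)\le(1+j/p)^{3/2}\sqrt r\,\phi(r)$ and $\sum_j(1+j/p)^{3p/2}e^{-j/2}\le C^p$. Summing over $j$ proves the claim. ∎

*Theorem 4.1.* Put

$$\delta=1-s,\qquad a=\delta\|\theta\|^2/2,\qquad N=\log\frac e\delta+\frac1{2-s-\rho},\qquad\gamma=\frac p2\log\frac N\delta.$$

Then (1.2) equals $e^\gamma$. Also $1\le N\le2/\delta$ and $\gamma\le pN$.

*Upper bound.* Use Theorem 2.5(ii) with $z=\gamma+C_1p$. Considering separately $1-\rho\ge\delta$ and $1-\rho<\delta$ gives $\bar x\le2pN+4aN$. Hence $y=a+z+p+\bar x\le(C_1+5)N(p+a)$.

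For $\|\theta-u\|\le\sqrt p$, it follows that

$$(y/p)^{p/2}e^{-a}\le\big((C_1+5)N\big)^{p/2}e^{-a/2}\le\big((C_1+5)N\big)^{p/2}e^{p/4-\delta\|u\|^2/8}.$$

Integration gives $J\le(C(C_1+5))^{p/2}e^\gamma$. This is at most $e^z$ for a large universal $C_1$.

*Lower bound.* Put

$$c=k^2/8,\qquad x=\frac{c\rho p}{2-s-\rho},\qquad b=x+\gamma-C_2p,$$

where $C_2$ is chosen below. Since $\mathfrak Q\ge1$, we may assume that $\delta$ is smaller than a constant depending on $C_2$. We can then ensure that

$$\tfrac p4\log(e/\delta)\le\gamma-C_2p<cp/\delta.$$

Considering separately $\rho\ge1/2$ and $\rho<1/2$, we obtain

$$cpN/2\le b<k^2p/(4\delta).$$

Let $S$ be a maximal $(p/\sqrt b)$-separated subset of $\{\sqrt{p/\delta}\le\|\theta\|\le2\sqrt{p/\delta}\}$. A volume comparison gives

$$|S|\ge\big(b/(p\delta)\big)^{p/2}\ge(c/2)^{p/2}e^\gamma.$$

On $S$ we have $a\le2p$ and $b<kD(\theta)\sqrt b/2$.

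Fix $\pi$ and suppose that $H_k(\theta,x)<b$ at a point $\theta\in S$. We claim that

$$e^{x-b}\le\int e^{-k\sqrt b\,\|\theta-u\|/4}\,\pi(du).\tag{5.8}$$

There is a radius $r$ with $kF(\theta,r,x)<b$ such that either $r=D(\theta)$ or $x+\ell(\theta,r)+kF(\theta,r,x)<b$. Let $r_*\le\infty$ be the smallest radius with $x+\ell(\theta,r_*)\le b/2$. For $w\le r_*$, we have $F(\theta,w,x)\ge w\sqrt b/2$. There are two cases.

- If $r\le r_*$, then $r=D(\theta)$ is impossible. So $e^{x-b}\le\pi(\mathcal B(\theta,r))e^{-kr\sqrt b/2}$.
- If $r>r_*$, then $kr_*\sqrt b/2<b$. So $e^{x-b}\le\pi(\mathcal B(\theta,r_*))e^{-kr_*\sqrt b/4}$.

This proves (5.8).

At most $(2j+1)^p$ points of $S$ lie within distance $jp/\sqrt b$ of any given $u$. If (5.8) held throughout $S$, summation would give

$$(c/2)^{p/2}e^{C_2p}\le|S|e^{x-b}\le\sum_{j\ge1}(2j+1)^pe^{-kp(j-1)/4}\le C_3^p.$$

Here $c$ and $C_3$ do not depend on $C_2$, so this fails for a large universal $C_2$.

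Thus, for every $\pi$, some $\theta\in S$ has $H_k(\theta,x)\ge b$. It follows that

$$\Gamma_k(\rho,a)\ge b-x/\rho-2p\ge\gamma-(C_2+3)p.$$

Theorem 2.2 completes the proof. ∎

### 5.6. Auxiliary facts

**Lemma 5.5.** *For every $\pi$, the following hold.*

(i) *If $x>0$ and $MD(\theta)\phi(x)\le x$, then $H_M(\theta,x)=MF(\theta,D(\theta),x)$.*

(ii) $H_M(\theta,x)\le H_{2M}(\theta,0)+2x$.

*Proof.* (i) For $r<D(\theta)$,

$$M\int_r^{D(\theta)}\phi(x+\ell(\theta,w))\,dw\le MD(\theta)\,\phi(x+\ell(\theta,r))\le x+\ell(\theta,r).$$

For $r\ge D(\theta)$, use the monotonicity of $F$.

(ii) Let $r_x\le\infty$ be the smallest radius with $\ell(\theta,r_x)\le x$. For $r\le r_x$, we have $F(\theta,r,x)\le2F(\theta,r,0)$. For $r>r_x$, using the radius $r_x$ in $G_M$ gives $H_M(\theta,x)\le2x+2MF(\theta,r,0)$. Apply these bounds to each radius in the definition of $H_{2M}(\theta,0)$, including $r=D(\theta)$. ∎

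**Lemma 5.6.** *Let $\tau$ have a finitely supported distribution $\pi$, and put $\mathcal B(\theta,\infty)=T$. For every $\theta$, the variable $\ell(\theta,d(\theta,\tau))-1$ is stochastically dominated by a standard exponential variable.*

*Proof.* Consider the support points $\tau$ with $\pi(\mathcal B(\theta,d(\theta,\tau)))\le q$. They all lie in the ball corresponding to the farthest of them. Their total mass is therefore at most $q$. ∎

**Lemma 5.7.** *Let $g\ge1$, $\eta\ge0$, $\mathbb Ee^{\eta/2}\le15$ and $|\Delta|\le4k\phi(\eta)$. Then $\mathbb Ee^{\lambda(\Delta-\mathbb E\Delta)}\le e^{\lambda^2/2}$ for $|\lambda|\le g$.*

*Proof.* Symmetrization and convexity give

$$\mathbb Ee^{\lambda(\Delta-\mathbb E\Delta)}\le\mathbb E\cosh(2\lambda\Delta)\le\tfrac12\mathbb E\cosh(16k\lambda\sqrt\eta)+\tfrac12\mathbb E\cosh(16k\lambda\eta/g).$$

Use $\mathbb E\eta^j\le15\cdot2^jj!$ and $(2j)!\ge2^j(j!)^2$. The first expectation on the right is at most

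$$1+15\big(e^{(16k\lambda)^2}-1\big)\le e^{15(16k\lambda)^2}\le e^{\lambda^2/2}.$$

The second is at most $1+15\sum_{j\ge1}(32k\lambda/g)^{2j}\le1+\lambda^2/2$. ∎

**Lemma 5.8.** *Let $\Phi_\tau$, $\tau\in S$, be continuous real functions on the simplex of probability vectors on a finite set $S$. For some $\nu$, every $\tau$ in the support of $\nu$ maximizes $\Phi_\tau(\nu)$.*

*Proof.* By Brouwer's theorem, the map sending $\nu$ to the Euclidean projection of $\nu+\Phi(\nu)$ onto the simplex has a fixed point. At this point $\langle\Phi(\nu),\nu'-\nu\rangle\le0$ for every probability vector $\nu'$. Hence $\sum_\tau\nu(\tau)\Phi_\tau(\nu)=\max_\tau\Phi_\tau(\nu)$. ∎

## References

Bednorz, W. (2006). A theorem on majorizing measures. *Ann. Probab.* 34, 1771–1781.

Belomestny, D. and Spokoiny, V. (2013). Concentration inequalities for smooth random fields. arXiv:1307.1565.

Borst, S., Dadush, D., Olver, N. and Sinha, M. (2021). Majorizing measures for the optimizer. *ITCS 2021*, LIPIcs 185, 73:1–73:20.

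Cesa-Bianchi, N. and Lugosi, G. (2001). Worst-case bounds for the logarithmic loss of predictors. *Machine Learning* 43, 247–264.

Fernique, X. (1975). Régularité des trajectoires des fonctions aléatoires gaussiennes. *Lecture Notes in Math.* 480, 1–96.

Garsia, A. M., Rodemich, E. and Rumsey, H. (1970). A real variable lemma and the continuity of paths of some Gaussian processes. *Indiana Univ. Math. J.* 20, 565–578.

Golubev, Yu. and Spokoiny, V. (2009). Exponential bounds for minimum contrast estimators. arXiv:0901.0655.

Hu, H. and Simchi-Levi, D. (2026). Simultaneous pointwise majorization for mixed tail processes with applications in Gaussian chaos and ergodic diffusions. arXiv:2609.01576.

Mourtada, J. (2023). Universal coding, intrinsic volumes, and metric complexity. arXiv:2303.07279.

Opper, M. and Haussler, D. (1999). Worst case prediction over sequences under log loss. In *The Mathematics of Information Coding, Extraction and Distribution*. Springer.

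Ostrovsky, E. and Rogover, E. (2009). Asymptotic exponential bounds for MLE deviation under minimal conditions via classical and generic chaining methods. arXiv:0903.4062.

Spokoiny, V. (2009). A penalized exponential risk bound in parametric estimation. arXiv:0903.1721.

Spokoiny, V. (2012). Parametric estimation. Finite sample theory. *Ann. Statist.* 40, 2877–2909.

Talagrand, M. (1990). Sample boundedness of stochastic processes under increment conditions. *Ann. Probab.* 18, 1–49.

Xu, Y. (2026). Pointwise complexity for Gaussian fields: upper envelopes, algorithmic lower bounds, and separation. arXiv:2606.07931.
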